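\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[british]{babel}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\sind}{\mathcal S\mathrm{ind}}
\newcommand{\sindl}{\mathcal S\mathrm{ind}_\lambda}
\newcommand{\Sh}{\cat{Sh}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}
\title{Algebraic exactness in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
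\begin{abstract}
A complete category is \emph{algebraically exact} if it has sifted colimits and the functor which forms them is continuous. Garner characterised such categories by four exactness conditions, proving a conjecture of Ad\'amek, Lawvere and Rosick\'y. We characterise the algebraically exact $(n,1)$-categories for every $1\leqslant n\leqslant\infty$, assuming neither presentability nor additivity. Two of Garner's conditions need only be imposed on directed systems of monomorphisms, and the existence of sifted colimits becomes a consequence. One new condition appears, for $n=\infty$: Whitehead's theorem. Without it, geometric realisations need not even commute with binary products. We also solve the corresponding problem for limits and colimits of bounded size.
\end{abstract}
\maketitle

\section{Introduction}

Limits and sifted colimits in a variety of algebras are formed on underlying sets, and so interact as they do in $\cat{Set}$. Ad\'amek, Lawvere and Rosick\'y~\cite{ALR} gave the name \emph{algebraically exact} to the categories in which they interact in this way. They conjectured that a complete category with sifted colimits is algebraically exact provided that it is Barr-exact, that its filtered colimits commute with finite limits and distribute over small products, and that small products of regular epimorphisms are regular epimorphisms. After the partial results of~\cite{ARV,AR}, the conjecture was proved by Garner~\cite{Garner}. Chen~\cite{Chen} later extended Garner's theorem to limits and sifted colimits of bounded size. For finite limits, which is the setting of~\cite{GL}, Chen showed that Barr-exactness and the exactness of filtered colimits account for everything.

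This work concerns ordinary categories, but the question makes sense in every dimension. Fix $1\leqslant n\leqslant\infty$. By an \emph{$n$-category} we mean an $(n,1)$-category in the sense of~\cite{HTT}, and we write $\V$ for the $n$-category of $(n-1)$-truncated spaces; this is $\cat{Set}$ if $n=1$, and comprises all spaces if $n=\infty$. A \emph{variety} is the category of finite-product-preserving functors $T^\op\to\V$, for some small $n$-category $T$ with finite coproducts. For $n=\infty$, connective spectra and animated rings are examples. The closest result that we know in higher dimensions is due to Levy, Liang and Sosnilo~\cite[Theorem 2.22]{LLS}: a presentable \emph{additive} $\infty$-category is dualisable if and only if it is a separated Grothendieck prestable category satisfying AB4$^\ast$ and AB6. (See also their Appendix~B on compact projectively assembled categories.) Here we answer the question for all $n$, without additivity, generators or coproducts.

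We first recall some terminology from~\cite{HTT,Stefanich}. A map is an \emph{effective epimorphism} if it is the colimit of its \v Cech nerve. It is \emph{$m$-connective} if it and its first $m$ iterated diagonals are effective epimorphisms, and \emph{$\infty$-connective} if this is so for all $m$. A groupoid object $U$ is \emph{$n$-efficient} if $U_1\to U_0\times U_0$ is $(n-2)$-truncated (no condition if $n=\infty$), and \emph{effective} if it is the \v Cech nerve of an effective epimorphism. Every \v Cech nerve in an $n$-category is $n$-efficient. A \emph{monic directed system} is a diagram of monomorphisms indexed by a small directed poset. Our conditions are the following, all of which hold in any variety.
\begin{enumerate}[(E1)]
\item Every $n$-efficient groupoid is effective, and every pullback of an effective epimorphism is an effective epimorphism;
\item Monic directed systems have colimits, which are stable under pullback and have monic injections;
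\item Every small product of effective epimorphisms is an effective epimorphism;
\item Directed unions of subobjects distribute over small intersections:
\[\textstyle\bigcap_{i\in I}\bigcup_{j\in J_i}U_{ij}=\bigcup_{\varphi\in\prod_iJ_i}\bigcap_{i\in I}U_{i\varphi(i)};\]
\item Every $\infty$-connective map is invertible.
\end{enumerate}
The unions in (E4) are the colimits provided by (E2). Condition (E5) is automatic for finite $n$, because the $(n+1)$st diagonal of any map is then invertible, and a monic effective epimorphism is invertible.

Call a small $\infty$-category $K$ \emph{sifted} if $K$-colimits commute with finite products in $\V$. Testing this on corepresentable functors, we see that $K$ is sifted just when $K$ and each category of cospans $K_{u/}\times_KK_{v/}$ have $n$-connective classifying spaces. For $n=1$ and $n=\infty$ we thus obtain the usual notions, and filtered categories and $\Delta^\op$ are always sifted. Given an $n$-category $\C$, let $\sind(\C)$ be the closure of the representables in $[\C^\op,\V]$ under sifted colimits. The Yoneda embedding $y\colon\C\to\sind(\C)$ has a left adjoint exactly when $\C$ has sifted colimits, and we shall see that $\sind(\C)$ is complete whenever $\C$ is. Following~\cite{ALR,Garner}, we define a complete $\C$ to be \emph{algebraically exact} if $y$ has a continuous left adjoint. We shall prove:

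\begin{Thm}\label{totalthm}
Let $1\leqslant n\leqslant\infty$. A complete $n$-category is algebraically exact if and only if it satisfies (E1)--(E5).
\end{Thm}

For $n=1$, conditions (E1) and (E3) are Garner's, while (E2) and (E4) are what remains of his other two conditions on restricting to monic systems. (For the use of monic systems in regular categories, compare Grillet~\cite{Grillet}.) No further colimits are assumed to exist. So the theorem contains Garner's, with weaker hypotheses. For $n=\infty$, the new condition (E5) cannot be omitted: Example~\ref{ex:gluing} is a presentable $\infty$-category which satisfies all four of Garner's conditions, but in which geometric realisations do not commute with binary products.

\section{The result}

Like Garner, we shall embed $\C$ in a category of sheaves. His argument goes on to build reflexive coequalisers from finite limits, filtered colimits and quotients of equivalence relations. Geometric realisations cannot be built in this way, as Example~\ref{ex:acyclic} will show. We prove instead that every \emph{truncation} of a sifted colimit of representable sheaves is representable. This determines the sifted colimits of $\C$ up to $\infty$-connective maps, and (E3) and (E5) will remove the ambiguity.

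It is convenient to bound the sizes of limits and colimits from the start. Let $\kappa$ be an infinite regular cardinal, and $\lambda$ an uncountable regular cardinal such that
\begin{equation}\label{eq:card}
\mu^\nu<\lambda\qquad\text{whenever $\mu<\lambda$ and $\nu<\kappa$.}
\end{equation}
This implies $\kappa\leqslant\lambda$. It holds if $\kappa=\omega$, for the pairs $(\kappa,\kappa')$ of~\cite{Garner}, and if $\kappa=\lambda$ is inaccessible. Let $\sindl(\C)$ be the closure of the representables in $[\C^\op,\V]$ under $\lambda$-small sifted colimits. We call a $\kappa$-complete $\C$ \emph{$(\kappa,\lambda)$-algebraically exact} if $y\colon\C\to\sindl(\C)$ has a $\kappa$-continuous left adjoint. Until the following theorem is proved, the products and intersections in (E1)--(E5) are understood to be $\kappa$-small, and the directed systems to be $\lambda$-small.

\begin{Thm}\label{mainthm}
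Let $\C$ be a $\kappa$-complete $n$-category.
\begin{enumerate}[(a)]
\item If $n<\infty$ or $\kappa>\omega$, then $\C$ is $(\kappa,\lambda)$-algebraically exact if and only if it satisfies (E1)--(E5).
\item If $n=\infty$ and $\kappa=\omega$, then $\C$ is $(\kappa,\lambda)$-algebraically exact if and only if it satisfies (E1) and (E2), and has $\lambda$-small sifted colimits which are stable under pullback. The stability may be omitted if $\C$ satisfies (E5).
\end{enumerate}
\end{Thm}

For $n=1$ this is the setting of Chen's theorem~\cite[\S6]{Chen}. We work, as in~\cite{HTT}, with a sequence of universes. Passing to a larger one, we may assume that $\C$ is small; Theorem~\ref{totalthm} is then the case of (a) in which $\kappa=\lambda$ is the size of the original universe. We write $\P\C$ for the $\infty$-topos of presheaves of spaces on $\C$.

Our first task is to describe $\sindl(\C)$. For $n=1$, its closure under limits is known from~\cite[Theorem 3.11]{ALR} and~\cite{Chen}. The proof below adapts the flatness argument familiar from~\cite{DayLack} and the accessibility argument of~\cite{Chen}.

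\begin{Prop}\label{closure}
The category $\sindl(\C)$ is closed in $\P\C$ under $\kappa$-small limits. Each of its objects $F$ is the union of a $\lambda$-small directed family of subobjects, each of which is the image of a map $yA\to F$.
\end{Prop}
\begin{proof}
We exhibit $\sindl(\C)$ as the intersection of two classes which are closed under $\kappa$-small limits. For $F\colon\C^\op\to\V$ and $P\colon\C\to\V$, let $F\otimes P$ be their tensor product in $\V$. Call $F$ \emph{flat} if the canonical map
\begin{equation}\label{eq:flat}
\textstyle F\otimes\prod_i\C(A_i,-)\longrightarrow\prod_iFA_i
\end{equation}
is invertible for each finite family of objects $A_i$. Representables are flat, as are sifted colimits of flat presheaves. If $F$ is flat, then its category of elements is sifted. Indeed, on forming the tensor product in~\eqref{eq:flat} in spaces rather than in $\V$, we get an $n$-connective map, whose fibre over $(x_i)$ is the classifying space of the category of cocones under the elements $(A_i,x_i)$. Now if $P$ is $\kappa$-continuous, its category of elements is $\kappa$-complete. Then $F\otimes P$ is a $\kappa$-filtered colimit of values of $F$, and so $-\otimes P$ is $\kappa$-continuous. This applies to $P=\prod_i\C(A_i,-)$, whence flat presheaves are closed under $\kappa$-small limits.

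The second class is the class $\K$ of $\lambda$-compact objects of $\P\C$. It is closed under $\lambda$-small colimits, and consists of the retracts of $\lambda$-small colimits of representables~\cite[Proposition 5.3.4.17]{HTT}. Call a presheaf \emph{presented} if it is a left Kan extension $j_!G$, where $j\colon\A\to\C$ is a left exact functor out of a $\lambda$-small, finitely complete $\infty$-category, and $G\in\P\A$ has $\lambda$-small values. A presented presheaf is a $\lambda$-small colimit of representables. The converse follows on taking $\A$ to be the free completion of the indexing category under finite limits. So $\K$ consists of the retracts of presented presheaves.

Each $(j_!G)(C)$ is the colimit of $G$ over the filtered category $(C\downarrow j)^\op$. Hence $j_!$ preserves finite limits and truncations, and $\K$ is closed under truncations. Filtered colimits of spaces distribute over products~\cite[Lemma 3.10]{BSS}, so that
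\[\textstyle\prod_i(j_i)_!G_i\simeq j_!G,\quad\text{where}\quad j((A_i)_i)=\prod_ij_iA_i\quad\text{and}\quad G((A_i)_i)=\prod_iG_iA_i\]
are defined on $\prod_i\A_i$. By~\eqref{eq:card}, $\K$ is therefore closed under $\kappa$-small products. Next consider a pullback $F_1\times_FF_2$ of objects of $\K$. Since $\K$ is closed under retracts we may assume that $F=j_!G$ is presented, and since colimits in $\P\C$ are stable under pullback we may assume that $F_1$ and $F_2$ are representable. Each $F_i\to F$ then factors through the image under $j_!$ of some $yA_i\to G$. So $F_1\times_FF_2$ is obtained from the presented presheaf $j_!(yA_1\times_GyA_2)$ by pulling back along a map between representables, and is thus a $\lambda$-small colimit of representables. This shows that $\K$ is closed under $\kappa$-small limits.

Colimits in $[\C^\op,\V]$ are truncations of colimits in $\P\C$, so every object of $\sindl(\C)$ is flat and lies in $\K$. Conversely, let $F\in\K$ be flat, and let $K$ be a quasi-category modelling its category of elements. Every $\lambda$-small simplicial subset of $K$ lies in a $\lambda$-small sifted sub-quasi-category. For each inner horn is filled by a single simplex, and each instance of the connectivity conditions for siftedness is witnessed by finitely many; so we may adjoin the required witnesses and repeat $\omega$ times. Thus $K$ is a $\lambda$-directed union of such sub-quasi-categories, and $F$ is correspondingly a $\lambda$-filtered colimit of $\lambda$-small sifted colimits of representables. Being $\lambda$-compact, $F$ is a retract of one of these, say $\colim yD$. A retract is a countable filtered colimit, so $F\in\sindl(\C)$. Finally, the images of the maps $yDk\to F$ have union $F$. They form a directed family, because a sifted category is non-empty and any two of its objects admit a cospan.
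\end{proof}

We shall use the following standard facts about an $\infty$-topos~\cite[\S\S6.5.1--6.5.2]{HTT}. For $k\geqslant-2$, the $(k+1)$-connective and the $k$-truncated maps form a factorisation system which is stable under pullback; every map counts as $(-1)$-connective. We call the middle object in the factorisation of $Y\to X$ the \emph{$k$-truncation of $Y$ over $X$}. If $g$ is $m$-connective and $gf$ is $(m-1)$-connective, then $f$ is $(m-1)$-connective. The $\infty$-connective maps are those inverted by a left exact localisation whose local objects include all truncated objects. In particular, they satisfy two-out-of-three and are closed under finite limits.

The topos that we need is that of sheaves for the canonical topology. A sieve $S\subset yX$ is covering for this topology if, for all $f\colon Z\to X$ and all $Y\in\C$, the map $\C(Z,Y)\to\Map(f^\ast S,yY)$ is invertible. To see the local character of this notion, suppose that $S$ is covering and that $R\subset yX$ pulls back to a covering sieve along each member of $S$. Then $R\cap S\to S$ and $R\cap S\to R$ are both colimits of inclusions of covering sieves, and the same is true after any pullback; so $R$ is covering. Write $a\colon\P\C\to\Sh(\C)$ for sheafification. Representables are sheaves, and we regard $\C$ as a full subcategory of $\Sh(\C)$, closed under $\kappa$-small limits. Embeddings of the following kind are used in~\cite{Garner} and~\cite{Stefanich}.

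\begin{Prop}\label{embedding}
If $\C$ satisfies (E1) and (E2), then it is closed in $\Sh(\C)$ under quotients of $n$-efficient groupoids, images, and colimits of $\lambda$-small monic directed systems. A map of $\C$ is $m$-connective in $\C$ if and only if it is so in $\Sh(\C)$.
\end{Prop}
\begin{proof}
The sieve generated by a map $f$ is the colimit in $\P\C$ of its \v Cech nerve. By (E1), it is covering if $f$ is an effective epimorphism in $\C$, and $f$ is then an effective epimorphism of sheaves. Each $n$-efficient groupoid in $\C$ is the \v Cech nerve of such an $f$, so its quotient is the same in both categories. This applies to the \v Cech nerve of any map of $\C$. Thus images lie in $\C$, and the two notions of effective epimorphism, and so of connectivity, agree. If $D$ is a monic directed system with colimit $X$, then $\colim yD\to yX$ is monic because the injections are. It is a covering sieve because the colimit is stable under pullback. So $X$ is also the colimit in $\Sh(\C)$.
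\end{proof}

We come to the main step. We state it so that it applies both to $\C\subset\Sh(\C)$ and to $\sindl(\C)\subset\P\C$.

\begin{Prop}\label{truncations}
Let $b\colon\P\C\to\E$ be a left exact, cocontinuous functor to an $\infty$-topos. Let $\D\subset\E$ be a full replete subcategory which contains each $byX$, and is closed under finite limits, quotients of $n$-efficient groupoids, and colimits of $\lambda$-small monic directed systems. Then for each map $F\to yX$ in $\sindl(\C)$ and each integer $-2\leqslant k<n$, the $k$-truncation of $bF$ over $byX$ lies in $\D$.
\end{Prop}
\begin{proof}
We write $X$ for $byX$, and argue by induction on $k$, for all $F$ and $X$ at once. For $k=-2$ the truncation is $X$. Let $k\geqslant-1$, and let $bF\to G\to X$ be the factorisation in question. Since $bF\to G$ is an effective epimorphism, Proposition~\ref{closure} shows that $G$ is a $\lambda$-small directed union of the images of maps $A\to bF\to G$ arising from maps $yA\to F$. It is enough to prove that each such image lies in $\D$.

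The image of $A\to G$ is the quotient of its \v Cech nerve. This groupoid is $n$-efficient because $A$ and $G$ are $(n-1)$-truncated, and its terms are iterated pullbacks of $A\times_GA$ over $A$. So it is enough to prove that $A\times_GA\in\D$. Consider the maps
\[b(yA\times_FyA)\simeq A\times_{bF}A\longrightarrow A\times_GA\longrightarrow A\times_XA.\]
The first is a pullback of the diagonal of $bF\to G$, and so is $k$-connective. The second is a pullback of the diagonal of $G\to X$, and so is $(k-1)$-truncated. Hence $A\times_GA$ is the $(k-1)$-truncation of $b(yA\times_FyA)$ over $A\times_XA$. As $yA\times_FyA$ lies in $\sindl(\C)$ by Proposition~\ref{closure}, the inductive hypothesis applies.
\end{proof}

We can now show that the conditions of Theorem~\ref{mainthm} are necessary.

\begin{Prop}\label{necessary}
If $\C$ is $(\kappa,\lambda)$-algebraically exact, then it satisfies (E1)--(E4), and has $\lambda$-small sifted colimits which are stable under pullback. If $n<\infty$ or $\kappa>\omega$, it also satisfies (E5).
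\end{Prop}
\begin{proof}
Let $L$ be the $\kappa$-continuous left adjoint of $y$. A $\lambda$-small sifted diagram $D$ in $\C$ has colimit $L(\colim yD)$. If $D$ lies over $X$ and $Y\to X$ is any map, then $yY\times_{yX}\colim yD\simeq\colim y(Y\times_XD)$, and applying $L$ gives stability under pullback. In particular, effective epimorphisms are stable under pullback.

Each of (E1)--(E4) is now transported along $L$ from $[\C^\op,\V]$. If $U$ is an $n$-efficient groupoid in $\C$, then $yU$ is the \v Cech nerve of $yU_0\to\colim yU$, which gives (E1). If $D$ is a monic directed system, then the injections of $\colim yD$ are monic, which gives (E2). A map $e$ with codomain $X$ is an effective epimorphism just when $L$ inverts the inclusion into $yX$ of the image of $ye$. The image of $y\prod_ie_i$ is the product of the images of the $ye_i$, which gives (E3). The distributive law (E4) holds for the subpresheaves $yU_{ij}\subset yX$, and both of its sides are preserved by $L$.

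It remains to prove (E5) when $n=\infty$ and $\kappa>\omega$. Let $f\colon Y\to X$ be $\infty$-connective, and let $P_k$ be the $k$-truncation of $yY$ over $yX$ in $\P\C$. By Proposition~\ref{truncations}, with $b$ the identity, each $P_k$ lies in $\sindl(\C)$. The functor $L$ preserves finite limits and colimits of \v Cech nerves, and hence both connectivity and truncatedness. So $LP_k$ is the $k$-truncation of $Y$ over $X$ in $\Sh(\C)$, by Proposition~\ref{embedding}; and this is $X$, because $f$ is $\infty$-connective. Postnikov towers converge in $\P\C$ and $L$ preserves countable limits, so that $Y\simeq\lim_kLP_k\simeq X$.
\end{proof}

For the converse, we must construct the left adjoint and show that it preserves limits. We begin by comparing it with sheafification.

\begin{Prop}\label{unit}
Let $\C$ satisfy (E1) and (E2), and let $F\in\sindl(\C)$. If $n<\infty$, then $aF$ lies in $\C$, and so is a reflection of $F$ into $\C$. For any $n$, if $\eta\colon F\to yLF$ is a reflection of $F$ into $\C$, then $a\eta\colon aF\to LF$ is $\infty$-connective.
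\end{Prop}
\begin{proof}
If $n<\infty$, then $aF$ is its own $(n-1)$-truncation over $1$, and so lies in $\C$ by Propositions~\ref{embedding} and~\ref{truncations}. In this case $a\eta$ is invertible. Suppose that $n=\infty$, and let $aF\to G\to LF$ exhibit the $k$-truncation of $aF$ over $LF$. By the same propositions, $G\in\C$. Now $LF$ is initial among the objects of $\C$ under $aF$, so $G\to LF$ has a section under $aF$. Thus $a\eta$ is a retract of the $(k+1)$-connective map $aF\to G$, and this for every $k$.
\end{proof}

For $n=\infty$, we construct the reflection as the limit of a tower. That countable products of effective epimorphisms control Postnikov towers is known for toposes from Mondal--Reinecke~\cite{MR} and Anel--Barton~\cite{AB}, and we use their estimate.

\begin{Prop}\label{existence}
If $n=\infty$, $\kappa>\omega$, and $\C$ satisfies (E1), (E2), (E3) and (E5), then $y\colon\C\to\sindl(\C)$ has a left adjoint.
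\end{Prop}
\begin{proof}
Let $F\in\sindl(\C)$. The truncations $X_k$ of $aF$ over $1$ lie in $\C$ by Proposition~\ref{truncations}, and hence so does $X=\lim_kX_k$. We claim that $aF\to X$ is $\infty$-connective. Fix $k\geqslant0$, and let $P$ be the fibre product over $X_k$ of the $X_m$ with $m\geqslant k$. Each $X_m\to X_k$ is $(k+1)$-connective. Since products commute with diagonals, (E3) implies that the product of these maps is $(k+1)$-connective, and so too is its pullback $P\to X_k$. Now $X$ is the equaliser over $X_k$ of the identity and the shift map of $P$. So $X\to P$ is a pullback of the diagonal of $P\to X_k$, and is $k$-connective. Hence $X\to X_k$ is $k$-connective. As $aF\to X_k$ is $(k+1)$-connective, $aF\to X$ is $(k-1)$-connective, and the claim follows.

Taking $F=yY$ and using (E5), we find that every $Y\in\C$ is a limit of truncated objects of $\Sh(\C)$, and so is local for the $\infty$-connective maps. For general $F$, therefore, $\C(X,Y)\simeq\Map(aF,Y)\simeq\Map(F,yY)$, and $X$ is the required reflection.
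\end{proof}

\begin{Prop}\label{continuity}
Suppose that $\C$ satisfies (E1), (E2) and (E5), and that $y\colon\C\to\sindl(\C)$ has a left adjoint $L$. Then $L$ preserves finite limits. If $\C$ also satisfies (E3) and (E4), then $L$ is $\kappa$-continuous.
\end{Prop}
\begin{proof}
Given a $\kappa$-small diagram $(F_i)$ in $\sindl(\C)$ with units $\eta_i\colon F_i\to yLF_i$, the map $a(\lim\eta_i)$ factors as
\[a(\lim F_i)\longrightarrow L(\lim F_i)\longrightarrow\lim LF_i.\]
The first arrow is $\infty$-connective by Proposition~\ref{unit}. So by (E5), the second is invertible as soon as $a(\lim\eta_i)$ is $\infty$-connective. For a finite diagram this is so, because $a(\lim\eta_i)\simeq\lim a\eta_i$.

It remains to treat $\kappa$-small products. The iterated diagonals of $\prod_i\eta_i$ are the products of those of the $\eta_i$, and $a$ preserves diagonals. It therefore suffices to prove the following: if $(f_i\colon F_i\to G_i)_{i\in I}$ is a $\kappa$-small family of maps in $\sindl(\C)$, and each $af_i$ is an effective epimorphism, then so is $a(\prod_if_i)$.

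As $\prod_iG_i$ is a colimit of representables, we may check this after pulling back along an arbitrary map $yX\to\prod_iG_i$. The pullback is the fibre product $H$ over $yX$ of the objects $H_i=F_i\times_{G_i}yX$ of $\sindl(\C)$, and each $aH_i\to X$ is an effective epimorphism. By Proposition~\ref{closure}, $H_i$ is a directed union of the images of maps $yA_{ij}\to H_i$, for $j$ in a $\lambda$-small poset $J_i$. Let $U_{ij}\subset X$ be the image in $\C$ of $A_{ij}\to X$. By Proposition~\ref{embedding}, $X$ is the directed union $\bigcup_jU_{ij}$ for each $i$.

For $\varphi\in\prod_iJ_i$, let $A_\varphi$ be the fibre product over $X$ of the $A_{i\varphi(i)}$. Then $yA_\varphi\to yX$ factors through $H$. The map $A_\varphi\to\bigcap_iU_{i\varphi(i)}$ is a pullback of the product of the maps $A_{i\varphi(i)}\to U_{i\varphi(i)}$, and so is an effective epimorphism by (E1) and (E3). Hence the image of $aH\to X$ contains each $\bigcap_iU_{i\varphi(i)}$. These subobjects form a directed family, which is $\lambda$-small by~\eqref{eq:card}. Their union is $X$ in $\C$ by (E4), and so also in $\Sh(\C)$. Thus $aH\to X$ is an effective epimorphism.
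\end{proof}

Propositions~\ref{necessary}--\ref{continuity} prove part (a) of Theorem~\ref{mainthm}, and so Theorem~\ref{totalthm}. They also prove the necessity in part (b), and its last sentence. For the rest of (b) we cannot appeal to (E5). We follow instead the pattern of Lurie's proof of Giraud's theorem~\cite[\S6.1.5]{HTT}, with directed unions in place of coproducts.

\begin{Prop}\label{giraud}
Let $n=\infty$. If $\C$ satisfies (E1) and (E2), and has $\lambda$-small sifted colimits which are stable under pullback, then the left adjoint $L$ of $y\colon\C\to\sindl(\C)$ preserves finite limits.
\end{Prop}
\begin{proof}
The terminal object is representable, and so is preserved. Call $F\in\sindl(\C)$ \emph{good} if $L(G\times_FH)\to LG\times_{LF}LH$ is invertible for all $G$ and $H$ over $F$ in $\sindl(\C)$. Both sides preserve $\lambda$-small sifted colimits in each of $G$ and $H$, so it is enough to check this for representable $G$ and $H$. In particular, representables are good.

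Suppose next that there is an effective epimorphism $yA\to F$ in $\P\C$, with \v Cech nerve $U$. The pullbacks which make $U$ a groupoid are taken over the good object $yA$. So $LU$ is a groupoid with colimit $LF$, and (E1) gives $LU_1\simeq A\times_{LF}A$. Any maps $yB\to F\leftarrow yB'$ lift to $yA$, and therefore
\[L(yB\times_FyB')\simeq L(yB\times_{yA}U_1\times_{yA}yB')\simeq B\times_ALU_1\times_AB'\simeq B\times_{LF}B'.\]
Thus $F$ is good.

A general $F$ is a $\lambda$-small directed union of images $F_i$ of representables. Each $F_i$ lies in $\sindl(\C)$, being the colimit of a \v Cech nerve there, and is good by the preceding case. Since $F_j$ is good, $L$ preserves each monomorphism $F_i\to F_j$. By (E2), the injections $LF_i\to LF$ are then monic. Any maps $yB\to F\leftarrow yB'$ factor through some $F_i$, and now
\[L(yB\times_FyB')\simeq L(yB\times_{F_i}yB')\simeq B\times_{LF_i}B'\simeq B\times_{LF}B'.\qedhere\]
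\end{proof}

The proof of Theorem~\ref{mainthm} is complete. From now on we return to the original universe and take $\lambda$ to be its size. Then Theorem~\ref{mainthm} also gives an intrinsic description of the localisations of varieties, in view of the following.

\begin{Cor}\label{presentable}
A presentable $n$-category $\C$ is $(\kappa,\lambda)$-algebraically exact if and only if it is reflective in a variety with a $\kappa$-continuous reflector. In particular, $\C$ is an essential localisation of a variety if and only if it satisfies (E1)--(E5).
\end{Cor}
\begin{proof}
Limits and sifted colimits in a variety $\A$ are pointwise, so by Theorem~\ref{mainthm} there is a continuous left adjoint $L_\A\colon\sind(\A)\to\A$. Suppose that $r\colon\A\to\C$ is a $\kappa$-continuous reflector. Precomposition with $r$ preserves limits, colimits and representables, and so gives a continuous functor $r^\ast\colon\sind(\C)\to\sind(\A)$. The composite $rL_\A r^\ast$ is $\kappa$-continuous, preserves sifted colimits, and restricts to the identity on $\C$. It is therefore the required left adjoint of $y$.

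Conversely, let $L$ be $\kappa$-continuous, and choose a small, dense, full subcategory $j\colon T\to\C$ closed under finite coproducts. By the first paragraph of the proof of Proposition~\ref{closure}, $\sind(T)$ consists of the flat presheaves; these are the finite-product-preserving ones, so $\sind(T)$ is a variety. Restriction gives a functor $j^\ast\colon\sind(\C)\to\sind(T)$ which preserves limits and sifted colimits, and $j^\ast j_!\simeq1$. The full embedding $j^\ast y$ has the left adjoint $r=Lj_!$. Moreover $rj^\ast\simeq L$, since both preserve sifted colimits and they agree on representables. A $\kappa$-small limit cone over a diagram $G$ in $\sind(T)$ is the image under $j^\ast$ of a limit cone over $j_!G$. It is thus preserved by $r$. The last assertion follows from the adjoint functor theorem.
\end{proof}

For $n=1$, essential localisations of varieties were characterised in~\cite{ARV,Vitale}. For $n=\infty$, a finitely complete additive category satisfies (E1) just when it is prestable~\cite{Stefanich}, and (E5) then says that it is separated. The corollary is thus a non-additive counterpart of the theorem of Levy, Liang and Sosnilo.

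\section{Three examples}

We finish by showing that the hypotheses of Theorem~\ref{mainthm} which are peculiar to $n=\infty$ are all needed. By \emph{Garner's conditions} we shall mean (E1) and (E3), together with the requirements that filtered colimits exist, commute with finite limits, and distribute over small products. These imply (E2) and (E4).

\begin{Ex}
The $\infty$-category $\cat{Sp}$ of spectra satisfies (E1), being prestable. All its monomorphisms are invertible, so every map is an effective epimorphism; thus (E3) holds and (E5) fails. The remaining conditions of Garner can be checked on homotopy groups. Colimits of spectra commute with finite limits, so sifted colimits are stable under pullback. By Theorem~\ref{mainthm}, the functor $\sind(\cat{Sp})\to\cat{Sp}$ preserves finite limits but not countable ones. So (E5) is independent of the other conditions in (a), and is not necessary in (b).
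\end{Ex}

The other two examples use periodic homotopy. By~\cite[Theorem 1.7]{Adams}, there are a finite pointed complex $V$ and a map $v\colon\Sigma^dV\to V$, with $d>0$, none of whose iterates is null-homotopic. The associated telescopic functor $\Phi$ from pointed spaces to spectra~\cite[\S3.1]{Kuhn} is given by
\[\Omega^{\infty-md}\Phi B=\colim_k\Map_\ast(\Sigma^{kd}V,B)\qquad\text{for all $m\geqslant0$,}\]
with transition maps induced by $v$. As $V$ is finite, $\Phi$ preserves finite limits and filtered colimits. It vanishes on truncated spaces, whereas $\Phi V\neq0$, since the identity of $V$ gives a non-zero element of $\pi_0\Phi V$. Fix a pointed simplicial set $B_\bullet$ with geometric realisation $V$.

\begin{Ex}\label{ex:gluing}
We construct a presentable $\infty$-category which satisfies Garner's conditions, but in which binary products do not preserve geometric realisations. In particular, stability under pullback cannot be omitted from (b).

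Let $\T$ be the $\infty$-category of parametrised spectra, whose objects are spaces equipped with a local system of spectra. We recall the following from~\cite{Hoyois}. It is an $\infty$-topos, equivalent to the category of excisive functors from finite pointed spaces to spaces, in which limits and filtered colimits are pointwise. A map is an effective epimorphism just when its map of base spaces is one. The inclusion $\cat{Sp}\to\T$ of the spectra over a point preserves limits and weakly contractible colimits. It follows that $\T$ satisfies Garner's conditions, as does the category $\cat{Spc}_\ast$ of pointed spaces.

Let $\Psi\colon\cat{Spc}_\ast\to\T$ be the composite of $\Phi$ with this inclusion. It preserves finite limits and filtered colimits, and sends every map to an effective epimorphism, so it also preserves quotients of groupoids. Let $\C$ be the comma category whose objects are triples $(B,Z,\Psi B\to Z)$. It is accessible, because $\Psi$ is. The colimit of a diagram $(B_i,Z_i)$ has first component $B=\colim B_i$, and second component the pushout of
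\[\Psi B\longleftarrow\colim\Psi B_i\longrightarrow\colim Z_i.\]
So $\C$ is presentable. The conservative projection $\C\to\cat{Spc}_\ast\times\T$ creates limits, filtered colimits and quotients of groupoids, whence $\C$ satisfies Garner's conditions.

Each $\Psi B_m$ is terminal in $\T$. Consider the simplicial object $X_\bullet=(B_\bullet,1)$ of $\C$, and the object $Y=(\ast,1\amalg1)$ whose structure map is the first injection. The formula for colimits gives $|X_\bullet|=(V,\Psi V)$, and
\[|X_\bullet\times Y|=(V,\Psi V\amalg1),\qquad|X_\bullet|\times Y=(V,\Psi V\amalg\Psi V).\]
The second components are spectra parametrised by two points. The first has a zero fibre and the second does not, so they are not equivalent.
\end{Ex}

\begin{Ex}\label{ex:acyclic}
Finally, the existence of sifted colimits cannot be omitted from (b), even when filtered colimits are exact and (E5) holds. Thus Chen's theorem for finite limits, which holds for every finite $n$ by (a), fails for $n=\infty$.

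Let $\C$ be the $\infty$-category of spaces $B$ such that $\Phi(B,x)=0$ for every base point $x$. It contains the truncated spaces, and is closed in spaces under finite limits and filtered colimits. It is also closed under quotients of groupoids. For if $B$ is the quotient of a groupoid $U$ in $\C$, then every point of $B$ lifts to $U_0$, and at such a point
\[0=\Phi U_1\simeq\Phi U_0\times_{\Phi B}\Phi U_0\simeq\Omega\Phi B.\]
So $\C$ satisfies (E1) and (E5), and its filtered colimits commute with finite limits. Suppose that the simplicial object $B_\bullet$ had a colimit $Z$ in $\C$. Then $V\to Z$ would induce an equivalence on maps into each truncated space, and so would be an equivalence. This is impossible, as $\Phi V\neq0$.
\end{Ex}

\end{document}
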